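# Near-Optimal Private Multi-Selection in Every Metric Space

Claude

*Autonomous unpublished manuscript*

## Abstract

In the multi-selection architecture, a user sends a geographically private signal to a server, receives $k$ results, and keeps the best one. The optimal mechanism was known when the user's feature lies on a line. We treat every metric space whose closed balls are compact. We show that the optimal error is determined by an explicit isoperimetric quantity, up to constant factors in the error and the privacy parameter and a polylogarithmic factor in $k$. Moreover, a single user action, which does not depend on $k$, achieves this error for all $k$ at once. The result holds for the median error in every such space, and for the expected error in every connected one. A polylogarithmic loss is necessary for any action that does not depend on $k$. By contrast, Laplace-type noise, and the packing condition that governs the case $k=1$, can each be off by a power of $k$.

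## 1 Introduction

A user who perturbs her query before sending it to a server pays for privacy with a worse answer. Goel, Jiang, Korolova, Munagala and Sarmasarkar [11] proposed to reduce this loss by letting the server return $k$ results, among which the user chooses on her own device. For features on the real line they proved that Laplace noise is optimal for every $k$, and that the expected error is $\Theta(1/(\epsilon k))$. They left high-dimensional features to future work.

Real feature spaces are road networks, manifolds of embeddings, or finite sets of plausible users. We therefore ask: *in an arbitrary feature space, what is the best error achievable with $k$ results, and what should the user send?*

We answer both questions up to the factors stated in the abstract. The error is governed by the smallest scale at which the space has small, poorly expanding subsets. The user should send a random *set* of features, and one distribution over sets serves every $k$.

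### 1.1 Architecture and Definitions

Users are points of a metric space $(X,d)$ that is *proper*, meaning that closed balls are compact. This includes all finite spaces, all closed subsets of finite-dimensional normed spaces, and all complete Riemannian manifolds.

We write $B(A,t)=\{u: d(u,A)\le t\}$ for a point or set $A$. A set is *$r$-separated* if its distinct points are at distance more than $r$. Logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences.

#### 1.1.1 Privacy

**Definition 1.1** (geographic privacy [1]). A family of distributions $(P_u)_{u\in X}$ is *$\epsilon$-private* if $P_u(E)\le e^{\epsilon d(u,v)}P_v(E)$ for all users $u,v$ and all events $E$.

Privacy is preserved by post-processing, and the parameters add under adaptive composition.

#### 1.1.2 Multi-selection and its cost

A *mechanism with $k$ results* consists of a user action and a server action. User $u$ sends a signal drawn from $P_u$. The server maps the signal, possibly at random, to a set $S\subseteq X$ of at most $k$ points. The user's *error* is $d(u,S)$.

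The mechanism *succeeds at radius $r$* if every user has error at most $r$ with probability at least $1/2$. For a nondecreasing function $h$ with $h(0)=0$, its *cost* is $\sup_u \mathbb E\,h(d(u,S))$. We write $f^h(\epsilon,k)$ for the infimum of the cost over $\epsilon$-private mechanisms with $k$ results.

This is the simplified setup of [11] with the line replaced by $X$. As there, returning $a\in X$ stands for returning the best item for user $a$. Upper bounds therefore hold for every catalog of items.

#### 1.1.3 The isoperimetric radius

**Definition 1.2.** The *isoperimetric radius* $r(\epsilon,k)\in[0,\infty]$ is the infimum of all $r\ge0$ with the following property. Every finite nonempty $r$-separated set $H\subseteq X$ has a nonempty subset $T$ with
$$|T|\le k\qquad\text{and}\qquad \sum_{y\in H}e^{-\epsilon d(y,T)}\le 4|T|. \tag{1}$$

Condition (1) says that the exponentially discounted boundary of $T$ inside $H$ is at most $3|T|$. The radius is nonincreasing in $k$ and does not increase on passing to a subspace. Since $H$ is finite and separation is strict, the property holds at $r=r(\epsilon,k)$ itself.

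**Example.** On the line, $1/(11\epsilon k)\le r(\epsilon,k)\le 2/(\epsilon k)$. For the lower bound, let $H$ be $11k$ equally spaced points spanning an interval of length $1/\epsilon$. For the upper bound, let $T$ be the points of $H$ in a fullest interval of length $2/\epsilon$. The sum in (1) is then at most $|T|(1+2\sum_{i\ge0}e^{-2i})<4|T|$. This matches the rate in [11].

### 1.2 Our results and key technical contributions

**Theorem 1.3 (main theorem).** *There is an absolute constant $C_0$ such that the following holds for every proper metric space $X$ and every $\epsilon>0$. Write $r_k=r(\epsilon,k)$.*

*(a) No $(\epsilon/2)$-private mechanism with $k$ results succeeds at a radius smaller than $r_k/2$.*

*(b) For every $b\ge1$ there is a $(C_0b\epsilon)$-private user action, whose signal is a nonempty closed set $T\subseteq X$, such that for all $u\in X$, $t\ge0$ and $k\ge1$:*

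1. $P_u\big(d(u,T)>t\big)\le 4e^{-b\epsilon t}$;
2. *$B(T,t)$ can always be covered by $C_0\,k\log^{10}(2k)\,e^{C_0\epsilon t}$ balls of radius $C_0r_k$;*
3. *$\operatorname{diam}T\le C_0\big(r_k+\log(2k)/\epsilon\big)$ always.*

The server returns the centers of the cover. With $C_0k\log^{10}(2k)(4/\beta)^{C_0/b}$ results, the error is then at most $C_0r_k$ with probability $1-\beta$. The user does not need to know $k$ or $\beta$.

The same signal is near-optimal for the cost studied in [11].

**Theorem 1.4 (expected cost).** *Suppose $r_k<\infty$.*

*(a) Let $X$ be connected, let $p\ge1$, and suppose $h(\lambda t)\le\lambda^ph(t)$ for all $\lambda\ge1$ and $t\ge0$. For the signal with $b=Cp$, some server with $Ck\log^{10}(2k)$ results has cost at most $C^ph(r_k)$. Conversely, $f^h(\epsilon/2,k)\ge h(r_k)/(2\cdot3^p)$.*

*(b) Let $X$ and $h$ be arbitrary, and let $0<\delta\le1$. Suppose some $(\epsilon/2)$-private mechanism with $k$ results has cost $\kappa$. For the signal with $b=C/\delta$, some server with $O_\delta(k^{1+\delta})$ results has $\sup_u\mathbb E\,h(d(u,S)/C)\le10\kappa$.*

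In particular, for $h(t)=t$ and every connected $X$,
$$\frac1C\, f^h\big(C\epsilon,\;Ck\log^{10}(2k)\big)\;\le\; r(\epsilon,k)\;\le\;6\,f^h(\epsilon/2,\,k).$$
If $X$ is a convex set in a normed space, contracting $H$ toward a point shows that $r(\epsilon/\lambda,k)\le\lambda\, r(\epsilon,k)$ for $\lambda\ge1$. In that case both sides can be stated at privacy level exactly $\epsilon$.

The next theorem shows that the polylogarithmic factor cannot be removed from a universal signal, and that the standard tools do not give Theorem 1.3.

**Theorem 1.5 (separations).** *There is an absolute $c>0$ such that the following hold for all $\gamma\ge1$ and $\epsilon>0$, with $k$ arbitrarily large.*

*(a) There is a finite space in which every $\gamma\epsilon$-private user action has the following defect. For some $k$ and $r$, an $\epsilon$-private mechanism with $k$ results succeeds at radius $r$, but the given action needs $k(\log k)^{c/\gamma}$ results to succeed at radius $\gamma r$.*

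*(b) There is a finite space with $|B(x,R)|\le ke^{\epsilon R}$ for all $x$ and $R$, in which every $\gamma\epsilon$-private mechanism needs $k^{1+c/\gamma}$ results to succeed at radius $0$.*

*(c) There is a finite space in which an $\epsilon$-private mechanism with $k$ results succeeds at radius $0$, but every $\gamma\epsilon$-private action that reports a point $s$ with probability depending only on $d(u,s)$ needs $k^{1+c/\gamma}$ results to do so.*

The main technical contribution is a *union lemma* (Lemma 2.4). Suppose we have a separate private mechanism for each list size. Running all of them would add up their privacy parameters. The lemma merges any number of them at a constant-factor cost in privacy, and charges the $j$-th only a polynomial in $j$ in list size. For $k=2^j$, that polynomial is polylogarithmic in $k$. The proof passes to the dual and uses a load-balancing flow to identify one mechanism that is, locally, informative enough to stand in for all the others.

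The merge loses a factor $e^{O(\epsilon r_k)}$, which can be large in high dimension. A second application of the lemma, to lists built from the output of the first, removes this factor.

Our results are information-theoretic. We do not claim that the signal can be sampled efficiently, and we have not optimized constants.

### 1.3 Related Work

#### 1.3.1 Multi-selection

Besides solving the line exactly, [11] shows that Laplace noise can be suboptimal on a ring. It also gives an upper bound in higher dimension, assuming that the disutility is locally low-dimensional. Sarmasarkar et al. [19] study multi-dimensional features empirically. We know of no earlier characterization for general spaces with $k>1$.

#### 1.3.2 Optimal private mechanisms

The closest work for $k=1$ is by Boedihardjo, Strohmer and Vershynin [4]. For connected spaces they characterize the optimal expected error, up to constants in the error and in $\epsilon$, by an *entropic scale* defined through packing numbers of balls. Their lower bound is a packing argument in the style of [13]. Their upper bound is the exponential mechanism [17] on a net, which we use in Lemma 2.2. Theorem 1.5(b) shows that the list version of their packing condition is not sufficient.

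Exact universal optimality holds for counting queries [10] and fails in general [5]. The universality here is approximate, and ranges over list sizes and disutility functions. Set-valued signals appear in local privacy as subset selection [20].

#### 1.3.3 Isoperimetry and decompositions

Definition 1.2 is a quantitative, exponentially weighted relative of *uniform local amenability* [6]. Elek [8], using [18], proved that for bounded-degree graphs this property implies weighted hyperfiniteness. We use peeling and minimax duality, as his proof does. We need near-linear size bounds, no degree assumption, and all scales at once.

Bansal et al. [3] cover a graph by weighted non-expanding sets for min-max partitioning. Region growing is due to [2, 15], and balanced loads go back to [9, 12].

## 2 Characterizing the Trade-off: Proof of Theorem 1.3

Section 2.1 reduces signals to sets and proves the lower bound. Section 2.2 builds a weak mechanism for one value of $k$. Section 2.3 proves the union lemma, and Section 2.4 assembles the signal.

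We rescale distances so that $\epsilon=1$. From Section 2.2 on we take $X$ finite; Appendix A passes to proper spaces by compactness.

We use two standard facts. First, given weights $\nu$ on nonempty subsets of $X$, choosing $T$ with probability proportional to $\nu(T)e^{-\theta d(u,T)}$ is $2\theta$-private. This is the exponential mechanism, and the claim holds because $d(\cdot,T)$ is 1-Lipschitz. Second, for a measure $\mu$ and a function $D\ge0$,
$$\int e^{-\theta D}d\mu=\int_0^\infty \theta e^{-\theta\tau}\mu\{D\le\tau\}\,d\tau,\qquad \int_{D>t}e^{-\theta D}d\mu\le\int_t^\infty \theta e^{-\theta\tau}\mu\{D\le\tau\}\,d\tau. \tag{2}$$

### 2.1 Restricting signals to sets, and the lower bound

**Lemma 2.1.** *Suppose an $a$-private mechanism on a finite space $X$ outputs a subset $A\subseteq X$. Then there are weights $\nu\ge0$, supported on nonempty subsets of its possible outputs, such that for all $u$ and $t\ge0$,*
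$$\nu\{T: u\in T\}=P_u(u\in A),\qquad \nu\{T: d(u,T)\le t\}\le e^{at}.$$

*Proof.* For each output $A$ and each $\tau>0$, put $T_{A,\tau}=\{v\in A: P_v(A)>\tau\}$, where $P_v(A)$ is the probability of output $A$. For nonempty $T$, let $\nu(T)$ be the sum over $A$ of the Lebesgue measure of $\{\tau: T_{A,\tau}=T\}$.

Then $\nu\{T\ni u\}=\sum_{A\ni u}P_u(A)$. If $d(u,T_{A,\tau})\le t$, some $v$ within distance $t$ of $u$ has $\tau<P_v(A)\le e^{at}P_u(A)$. Summing over $A$ gives the second claim. ∎

*Proof of Theorem 1.3(a).* Suppose a $\frac12$-private mechanism with $k$ results succeeds at radius $r$. Let $H$ be finite, nonempty and $2r$-separated. Restrict the users to $H$, and replace the list $S$ by $A=H\cap B(S,r)$. Each result is within $r$ of at most one point of $H$, so $|A|\le k$.

By Lemma 2.1 and (2), there are weights $\nu$ on subsets of $H$ of size at most $k$ such that, for every $y\in H$,
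$$\nu\{T\ni y\}\ge\tfrac12,\qquad \sum_T\nu(T)e^{-d(y,T)}\le\int_0^\infty e^{-\tau/2}d\tau=2 .$$
Summing over $y$ gives $\sum_T\nu(T)\big(\sum_{y\in H} e^{-d(y,T)}-4|T|\big)\le0$. So some $T$ satisfies (1), and $r_k\le2r$. ∎

### 2.2 A weak mechanism for one list size

**Lemma 2.2.** *Let $Y$ be nonempty and $r_k$-separated. Then $|Y\cap B(x,R)|\le4ke^{2R}$ for all $x$ and $R$. Drawing $s\in Y$ with probability proportional to $e^{-4d(u,s)}$ is 8-private, and*
$$P_u\big(d(u,s)>R\big)\le 8k\,e^{4d(u,Y)-2R}.$$

*Proof.* Apply (1) to $H=Y\cap B(x,R)$. Every term of the sum is at least $e^{-2R}$, which gives the first claim. For the second, the normalizing constant is at least $e^{-4d(u,Y)}$. By (2), the points beyond distance $R$ have total weight at most $\int_R^\infty 4e^{-4\tau}\cdot4ke^{2\tau}d\tau=8ke^{-2R}$. ∎

**Lemma 2.3.** *Let $Y$ be nonempty and $r_k$-separated. There is a 14-private mechanism on $X$ that outputs $A\subseteq Y$ with $|A|\le k$, such that $P_y(y\in A)\ge1/(C\log 2k)$ for every $y\in Y$.*

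*Proof.* We first show that every nonempty $H\subseteq Y$ contains a *layer*. By this we mean a family of disjoint clusters, each of size at most $k$, that cover at least half of $H$ and of which at most $8e^{2t}$ meet any ball $B(u,t)$.

Put $H_1=H$. While $H_j$ is nonempty, choose $T_j\subseteq H_j$ satisfying (1) in $H_j$, and put $H_{j+1}=H_j\setminus T_j$. For $y\in T_j$ define $w(y)=\sum_{i\le j}e^{-d(y,T_i)}$. Then
$$\sum_{y\in H}w(y)=\sum_i\sum_{y\in H_i}e^{-d(y,T_i)}\le4|H|.$$
So at least half of the points have $w(y)\le8$. The clusters are the nonempty sets $T_j\cap\{w\le8\}$.

Suppose $N$ clusters meet $B(u,t)$, and let $y\in B(u,t)$ belong to the one with the largest index. All $N$ clusters are within $2t$ of $y$, so $Ne^{-2t}\le w(y)\le8$. Thus the clusters form a layer.

The mechanism has two steps. First it draws $s$ as in Lemma 2.2. With $R$ defined by $e^{2R}=16k$, the set $H=Y\cap B(s,R)$ has at most $64k^2$ points. It contains any given user $y\in Y$ with probability at least $1/2$. By removing layers repeatedly, we split $H$ into $L=\lfloor\log_2(64k^2)\rfloor+1$ layers, some possibly empty.

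Second, the mechanism picks a layer uniformly at random. It outputs a cluster $A$ of that layer with probability proportional to $e^{-3d(u,A)}$, or the empty set if the layer is empty. This step is 6-private, and by (2) its normalizing constant is at most $24$. A user $y\in Y$ therefore obtains her own cluster with probability at least $1/(48L)$. ∎

### 2.3 The union lemma

**Lemma 2.4.** *For each $i$ in a finite index set, let $Y_i\subseteq X$ be nonempty. Suppose an $a$-private mechanism on $X$ outputs $A\subseteq Y_i$ with $|A|\le k_i$ and $P_y(y\in A)\ge p_i>0$ for all $y\in Y_i$. Let $q_i>0$ satisfy $\sum_iq_i\le1$.*

*Then there is a $200a$-private mechanism that outputs $T\subseteq X$ with $P_u(u\in T)\ge0.9$ for all $u\in X$, and whose outputs always satisfy*
$$|Y_i\cap B(T,t)|\le\frac{64e^8\,k_i\,e^{8at}}{(p_iq_i)^2}\qquad\text{for all } i \text{ and all } t\ge0. \tag{3}$$

*Proof.* Rescale distances so that $a=1$. Let $\mathcal T$ be the family of nonempty sets satisfying (3).

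**Step 1: the dual statement.** It suffices to show that for every strictly positive probability vector $\pi$ on $X$, some $T'\in\mathcal T$ satisfies
$$\pi(B(T',t))\le e^{10t}\pi(T')\qquad\text{for all }t\ge0. \tag{4}$$
Indeed, (2) and (4) give $\sum_u\pi(u)e^{-100d(u,T')}\le\frac{10}9\pi(T')$. Since $\mathcal T$ is finite, by continuity a set with this last property exists for every probability vector $\pi$. The minimax theorem then gives a distribution $\nu$ on $\mathcal T$ with
$$\sum_T\nu(T)e^{-100d(u,T)}\le\tfrac{10}9\,\nu\{T\ni u\}\qquad\text{for all }u .$$
The exponential mechanism with weights $\nu$ and $\theta=100$ has the required properties. We now fix $\pi$.

**Step 2: balanced loads.** Fix $i$ and an integer $m\ge0$. Let each $y\in Y_i$ split one unit of mass among the points of $B(y,m)$, sending $x_{yu}\ge0$ to $u$. The *load* of $u$ is
$$\ell_{i,m}(u)=\frac1{\pi(u)}\sum_{y\in Y_i}x_{yu}.$$
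Choose $x$ to minimize $\sum_u\pi(u)\ell_{i,m}(u)^2$. The derivative in $x_{yu}$ is $2\ell_{i,m}(u)$, so each $y$ sends mass only to the least loaded points of $B(y,m)$. This has the following consequence for every $T\subseteq X$ and $\mu\ge0$:
$$\ell_{i,m}\le\mu\ \text{ on }T\quad\Longrightarrow\quad|Y_i\cap B(T,m)|\le\mu\,\pi(B(T,2m)). \tag{5}$$
To see this, note that each $y\in Y_i\cap B(T,m)$ could send mass to a point of $T$. Hence all of its mass goes to points of $B(T,2m)$ whose load is at most $\mu$.

**Step 3: a dominant mechanism.** Put
$$R_{i,m}=\frac{4e^{2m}}{p_iq_i},\qquad L(u)=\max_{i,m}\frac{\ell_{i,m}(u)}{k_iR_{i,m}^2}.$$
For $m\ge\operatorname{diam}X$ every load $\ell_{i,m}(u)$ equals $|Y_i|$. So the maximum is attained and is positive.

Since $\sum_{i,m}q_i2^{-m-1}\le1$, there is a pair $(j,n)$ such that the set $W$ of users whose maximum is attained at $(j,n)$ has $\pi(W)\ge q_j2^{-n-1}$. From now on $R$, $x$ and $\ell$ refer to this pair.

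**Step 4: a set with low loads.** Let $\nu_j$ be the weights that Lemma 2.1 gives for mechanism $j$. For $A$ in their support and $u\in W$, define
$$g_A(u)=\frac{\sum_{y\in A}x_{yu}}{\pi(u)\ell(u)}\in[0,1],\qquad Z(A)=\sum_{v\in X}\pi(v)\,e^{-2\max(d(v,A)-n,\,0)}.$$
Thus $g_A(u)$ is the fraction of the load of $u$ that comes from $A$. It vanishes outside $B(A,n)$.

Every $y\in Y_j$ has $\nu_j\{A\ni y\}\ge p_j$. Together with (2), this gives
$$\sum_A\nu_j(A)\sum_{u\in W}\pi(u)g_A(u)\ge p_jq_j2^{-n-1},\qquad \sum_A\nu_j(A)Z(A)\le\int_0^\infty2e^{-2\tau}e^{n+\tau}d\tau=2e^n.$$
Since $2e\le e^2$, some $A$ in the support satisfies
$$\sum_{u\in W}\pi(u)g_A(u)\ge Z/R,\qquad\text{where }Z=Z(A).$$
On $W$ we have $L=\ell/(k_jR^2)$, so
$$\sum_{u\in W}\pi(u)g_A(u)L(u)\le\frac{|A|}{k_jR^2}\le\frac1{R^2}.$$

Set $\lambda=2/(RZ)$ and $T=\{u\in B(A,n): L(u)\le\lambda\}$. By Markov's inequality, users with $L(u)>\lambda$ contribute at most $Z/(2R)$ to $\sum_{u\in W}\pi(u)g_A(u)$. Therefore
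$$\pi(T)\ge\frac Z{2R},\qquad \pi(B(T,t))\le\pi(B(A,n+t))\le e^{2t}Z\quad\text{for all }t\ge0. \tag{6}$$

**Step 5: region growing.** Let $t^*\ge0$ maximize $e^{-10t}\pi(B(T,t))$, and put $T'=B(T,t^*)$. Since $B(T',t)\subseteq B(T,t^*+t)$, the set $T'$ satisfies (4). Comparing $t^*$ with $0$ and using (6) gives $e^{8t^*}\le2R$.

It remains to check that $T'\in\mathcal T$. Fix $i$ and $t$, and let $m=\lceil t+t^*\rceil$. On $T$ we have $\ell_{i,m}\le k_iR_{i,m}^2\lambda$. By (5) and (6),
$$|Y_i\cap B(T',t)|\le k_iR_{i,m}^2\,\lambda\,e^{4m}Z=\frac{32\,k_i\,e^{8m}}{(p_iq_i)^2R}\le\frac{64e^8\,k_i\,e^{8t}}{(p_iq_i)^2}.\qquad∎$$

### 2.4 Assembling the signal

We have $r_k=0$ for $k\ge|X|$, and $r_k$ is nonincreasing. So it suffices to treat $k=2^j$ with $0\le j\le\lceil\log_2|X|\rceil$.

Let $Y_k$ be a maximal $r_k$-separated set, so that every user is within $r_k$ of $Y_k$. The user computes three sets in turn. Each contains her with probability at least $0.9$.

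**Round 0: localization.** Choose the $k$ that minimizes $2r_k+\frac12\log(80k)$, and call the minimum $R_0$. Draw $s\in Y_k$ as in Lemma 2.2, and put $T_0=B(s,R_0)$. That lemma gives $P_u(u\notin T_0)\le0.1$.

**Round 1: merging all list sizes.** Apply Lemma 2.4 to the mechanisms that Lemma 2.3 gives for the sets $Y_k$, with $q_k=1/(2(j+1)^2)$. The output $T_1$ satisfies, for all $k$ and $t$,
$$|Y_k\cap B(T_1,t)|\le\Lambda_ke^{\alpha t},\qquad\text{where }\alpha=112\text{ and }\Lambda_k=Ck\log^6(2k)\ge k. \tag{7}$$

Covering $B(T_1,t)$ requires the net points in $B(T_1,r_k+t)$. Thus (7) alone loses a factor $e^{\alpha r_k}$, which the next round removes.

**Round 2: thinning the lists.** Call $k$ *intermediate* if $r_k>1$ and $e^{2\alpha r_k}\le k$. Fix an intermediate $k$ and an integer $t$ with $0\le t\le\lceil\operatorname{diam}X\rceil$. Write
$$r=r_k,\qquad G=e^{\alpha r},\qquad N=\Lambda_ke^{\alpha t},\qquad D=2\log(4G^3)\le Cr .$$
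Note that $G^2\le N$.

Start from $Y_k\cap B(T_1,r+t)$, which has at most $NG$ points. While some remaining point $y$ has more than $G$ remaining points in $B(y,D)$, declare $y$ a *hub* and delete those points. There are at most $N$ hubs. Let $Y_{k,t}$ be the set that remains. Each of its points has at most $G$ points of $Y_{k,t}$ within distance $D$.

Split $Y_{k,t}$ arbitrarily into at most $\lceil G^3\rceil$ nonempty groups, each of size at most $N/G^2+1$. Consider the 1-private mechanism that picks a group $\Gamma$ with probability proportional to $e^{-d(u,\Gamma)/2}$ and outputs $A=Y_{k,t}\cap B(\Gamma,D)$. It satisfies
$$|A|\le G\Big(\frac N{G^2}+1\Big)\le\frac{2N}G,\qquad P_y(y\notin A)\le\lceil G^3\rceil e^{-D/2}\le\frac12\quad\text{for }y\in Y_{k,t}.$$

Apply Lemma 2.4 to these mechanisms, over all pairs $(k,t)$ with $Y_{k,t}\ne\emptyset$, taking $q_{k,t}=1/(4(j+1)^2(t+1)^2)$. Call the output $T_2$; if there are no such pairs, put $T_2=X$. Since $e^{8r}\le G$,
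$$|Y_{k,t}\cap B(T_2,r+t)|\le C\,\frac NG\,e^{8(r+t)}(j+1)^4(t+1)^4\le Ck\log^{10}(2k)\,e^{Ct}. \tag{8}$$

**The intersection.** Put $T=T_0\cap T_1\cap T_2$. By composition, $T$ is $a$-private for an absolute constant $a\ge1$, and $P_u(u\in T)\ge0.7$. Its diameter is at most $2R_0$, which gives property 3 of the theorem.

We now verify property 2. It suffices to consider integers $t\le\lceil\operatorname{diam}X\rceil$. With $r=r_k$, every point of $B(T,t)$ is within $r$ of a point of $Y_k\cap B(T,r+t)$. There are three cases.

- **$r\le1$.** By (7), there are at most $e^\alpha\Lambda_ke^{\alpha t}$ such net points.
- **$k$ is intermediate.** Each such net point is within $D$ of a hub or is counted in (8). So $N+Ck\log^{10}(2k)e^{Ct}$ balls of radius $r+D\le Cr$ suffice.
- **$r>1$ and $\log k<2\alpha r$.** Here $R_0\le Cr$. If $t\le r$, one ball of radius $Cr$ around $s$ suffices. If $t>r$, the net points lie in $B(s,Ct)$, and Lemma 2.2 bounds their number by $4ke^{Ct}$.

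**Exponential tails.** Properties 2 and 3 pass to subsets. Lemma 2.1 therefore gives weights $\nu$, supported on nonempty sets with properties 2 and 3, such that for all $u$ and $t\ge0$,
$$\nu\{T\ni u\}\ge\tfrac12,\qquad\nu\{d(u,T)\le t\}\le e^{at}. \tag{9}$$

The final user action draws $T$ with probability proportional to $\nu(T)e^{-\theta d(u,T)}$, where $\theta=(b+1)a$. It is $4ab$-private. By (2) and (9),
$$P_u\big(d(u,T)>t\big)\le\frac{2\theta}{\theta-a}\,e^{-(\theta-a)t}\le4e^{-bt}.$$
This is property 1, and Theorem 1.3(b) is proved for finite $X$. ∎

## 3 Further extensions: expected cost

We prove Theorem 1.4, again with $\epsilon=1$. If a $\frac12$-private mechanism with $k$ results has cost $\kappa$, then Theorem 1.3(a) and Markov's inequality give
$$h(r_k/3)\le2\kappa. \tag{10}$$
This proves the lower bound in part (a). Below, $\sigma=C_0r_k$ and $K=C_0k\log^{10}(2k)$.

### 3.1 Connected spaces

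If $\sigma=0$, property 2 shows that balls are finite, so $X$ is a single point. Assume $\sigma>0$.

**Lemma 3.1.** *Let $X$ be connected and $R\ge\sigma$. Suppose $B(E,R)$ is covered by $N$ balls of radius $\sigma$. Then every $4R$-separated set $F\subseteq E$ with $|F|\ge2$ has $|F|\le3N\sigma/R$.*

*Proof.* Let $x\in F$. By connectedness, $d(x,\cdot)$ takes every value in $[0,R]$. Choose points at distances $0,3\sigma,6\sigma,\dots$ from $x$, up to distance $R$. There are at least $R/(3\sigma)$ of them. All the points chosen, over all $x\in F$, lie in $B(E,R)$ and are more than $2\sigma$ apart. So there are at most $N$ of them. ∎

*Proof of Theorem 1.4(a).* Fix $x_0\in T$, and let $R_j=\sigma e^{(C_0+1)j}$ for integers $j\ge0$. For each $j$ with $R_j\le1$, let $F_j$ be a maximal $4R_j$-separated subset of $B(T,j)$ that contains $x_0$. Lemma 3.1 and property 2 at $t=j+1$ give
$$|F_j\setminus\{x_0\}|\le3Ke^{C_0-j}.$$
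The server returns all the sets $F_j$, together with the centers of a cover of $T$ by $K$ balls of radius $\sigma$. This is at most $CK$ results.

Let $J=\lceil d(u,T)\rceil$. If $R_J\le1$, the error is at most $4R_J$. Otherwise it is at most $J+\sigma\le(J+1)R_J$. In both cases it is at most $4\sigma e^{(C_0+2)J}$. For $b\ge p(C_0+2)+1$, property 1 gives
$$\mathbb E\,h(d(u,S))\le(4C_0)^p\,h(r_k)\,\mathbb E\,e^{p(C_0+2)J}\le C^ph(r_k).\qquad∎$$

### 3.2 Arbitrary spaces and disutility functions

*Proof of Theorem 1.4(b).* Put $\tau=\delta\log(2k)/(2C_0)$ and $t_0=\max(\tau,r_k)$. The server returns two lists.

The first consists of the centers of a cover of $B(T,\tau)$ by balls of radius $\sigma$. It has at most $K(2k)^{\delta/2}=O_\delta(k^{1+\delta})$ points. For the second, the server picks $s\in T$ and runs the given mechanism of cost $\kappa$ as if the user were $s$.

If $d(u,T)\le t_0$, the first list has error at most $(C_0+1)r_k$. By (10), this event contributes at most $2\kappa$ to $\mathbb E\,h\big(d(u,S)/(3C_0+3)\big)$.

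Given $T$, the second list has expected disutility at most $e^{d(u,s)/2}\kappa$, because the given mechanism is $\frac12$-private. By property 3, $d(u,s)\le d(u,T)+C't_0/\delta$ for an absolute constant $C'$. By property 1, the event $d(u,T)>t_0$ therefore contributes at most
$$\kappa\,e^{C't_0/\delta}\;\mathbb E\big[e^{d(u,T)/2}\mathbf 1\{d(u,T)>t_0\}\big]\le8\kappa\,e^{C't_0/\delta-(b-1/2)t_0}.$$
This is at most $8\kappa$ when $b\ge C'/\delta+1$. ∎

## 4 Conclusion

Up to the stated factors, the trade-off between privacy, error and the number of results is an isoperimetric invariant of the feature space, and one set-valued signal attains it for every list size.

Three questions remain open. Can such a signal be sampled in polynomial time? What is the right exponent of $\log k$? And can $k^{1+\delta}$ in Theorem 1.4(b) be replaced by $k$ times a polylogarithmic factor?

## Appendix A. From finite spaces to proper spaces

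If every $r_k$ is infinite, the constant signal $T=X$ suffices. Otherwise, take finite sets $X_1\subseteq X_2\subseteq\cdots$ with dense union. Let $\nu_n$ be the weights in (9) for $X_n$. The isoperimetric radii of $X_n$ are at most those of $X$. So the sets in the support of $\nu_n$ have properties 2 and 3 inside $X_n$, with the radii $r_k$ of $X$. In particular, their diameters are at most some $D_0$ that does not depend on $n$.

Let $\mathcal K$ be the space of nonempty compact subsets of $X$ of diameter at most $D_0$, with the Hausdorff metric. The nonempty compact subsets of a compact metric space form a compact space [7, §7.3]. Hence the sets $\{T\in\mathcal K:d(u,T)\le t\}$ are compact, and their interiors exhaust $\mathcal K$. By (9), their $\nu_n$-measures are bounded uniformly in $n$. So a subsequence of $(\nu_n)$ converges vaguely to a Radon measure $\nu$.

Fix $u\in X$ and $\eta>0$. For large $n$, some point of $X_n$ is within $\eta$ of $u$. The portmanteau inequalities for compact and open sets then give
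$$\nu\{d(u,T)\le\eta\}\ge\tfrac12,\qquad\nu\{d(u,T)<t+\eta\}\le e^{a(t+2\eta)}.$$
Letting $\eta\to0$ shows that $\nu$ satisfies (9) for all $u\in X$.

Each $T$ in the support of $\nu$ is a limit of sets $T_n$ in the supports of $\nu_n$, so it has property 3. For property 2, let $C$ be the constant from the finite case, and let $F\subseteq B(T,t)$ be finite and $2Cr_k$-separated. For large $n$, we can approximate $F$ by a $2Cr_k$-separated subset of $X_n\cap B(T_n,t+1)$ of the same size. Hence $|F|\le Ck\log^{10}(2k)e^{C(t+1)}$. A maximal such $F$ gives the required cover.

The last step of Section 2.4 now applies unchanged, with a density proportional to $e^{-\theta d(u,T)}$ with respect to $\nu$. The server's choices can be made Borel in $T$ by doubling the radii and taking the first admissible list from a countable dense set. ∎

## Appendix B. Proof of Theorem 1.5

Let $\epsilon=1$, and let $n$ be large in terms of $\gamma$. We use the following standard property of expanders [14, 16]. There are constants $\Delta\ge3$ and $\phi\in(0,1]$, and arbitrarily large connected $\Delta$-regular graphs, such that for every map from the vertices to $L_1$, the average distance over pairs of vertices is at most $1/\phi$ times the average distance over edges.

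Take such a graph on $n$ vertices, with the shortest-path metric in which each edge has length $\ell=\phi/(100\gamma)$. For a $\gamma$-private action, adjacent vertices satisfy $\mathrm{TV}(P_v,P_w)\le\gamma\ell$. With $\bar P=\frac1n\sum_vP_v$, the expander property and convexity give
$$\frac1n\sum_v\mathrm{TV}(P_v,\bar P)\le\frac1{100}. \tag{11}$$

### B.1 Part (b): the packing condition is not sufficient

Use the graph itself. Put $R_1=\ell(\log_\Delta n-1)$ and $k=\lceil ne^{-R_1}\rceil=O(n^{1-\ell/\log\Delta})$. For all $x$ and $R$,
$$|B(x,R)|\le\min\big(n,\Delta^{R/\ell+1}\big)\le ke^R .$$
By (11), a list of $K$ results contains a uniformly random user with probability at most $K/n+1/100$. Success at radius $0$ therefore requires $K\ge0.49n\ge k^{1+c/\gamma}$. ∎

### B.2 Part (a): the price of universality

Let $g=\lfloor\frac14\log_\Delta n\rfloor$ and $N=\lfloor\frac12e^{g\ell/2}\rfloor$. Then $N\le n^{1/8}$, and $N\ge n^{c'/\gamma}$ for an absolute $c'>0$. A ball of $g$ hops has at most $\Delta n^{1/4}$ vertices. So we can greedily choose disjoint $g\ell$-separated sets $H_1,\dots,H_m$, each of $N$ vertices, that together cover at least half of the graph.

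Replace each vertex of $H_j$ by a *fiber* of $n^j$ points at mutual distance $\sigma_j=\ell(2\gamma)^{-j}$. Each remaining vertex is a fiber with one point. Points in different fibers keep their graph distance. This defines a metric space.

*A good mechanism for each $j$.* A user in the fiber over $v$ sends $w\in H_j$ with probability proportional to $e^{-d(v,w)/2}$. This is 1-private. If $v\in H_j$, then $w=v$ with probability at least $1-Ne^{-g\ell/2}\ge1/2$.

The server returns the fiber over $w$, all fibers over $H_1,\dots,H_{j-1}$, and one point of every other fiber. This is at most $k=2n^j$ results, and the mechanism succeeds at radius $r=\sigma_{j+1}$.

*No single action serves every $j$.* Fix a $\gamma$-private action, and let $P_v$ be the signal distribution of a fixed point in the fiber over $v$. By (11), there is a $j$ for which $\mathrm{TV}(P_v,\bar P)$ averages at most $2/100$ over $v\in H_j$. Every user in the fiber over $v$ has a signal distribution within $1/100$ of $P_v$.

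Since $\gamma r<\sigma_j$, a user over $H_j$ has error at most $\gamma r$ only if she is herself in the list. For a uniformly random such user and $K$ results, this has probability at most $K/(Nn^j)+3/100$. Success thus requires $K\ge kN/5$. Finally, $k\ge n$ and $\log k\le n^2$, so $N/5\ge(\log k)^{c/\gamma}$. ∎

### B.3 Part (c): Laplace-type noise is not sufficient

Take $n$ points at mutual distance $D=(\log n)/(2\gamma)$, and put $k=\lceil ne^{-D}\rceil$. Let the user send a $k$-element set $S$ with probability proportional to $e^{D\cdot\mathbf 1\{u\in S\}}$, and let the server return $S$. This is subset selection [20], and it is 1-private. It satisfies $P_u(u\in S)=ke^D/(ke^D+n-k)\ge1/2$.

Now suppose a $\gamma$-private action reports $u$ with probability $p_1$ and each other point with probability $p_0\le1/(n-1)$. Privacy gives $p_1\le e^{\gamma D}p_0\le1/10$. A list of $K$ results contains a uniformly random user with probability at most $p_1+Kp_0$. Success at radius $0$ therefore requires $K\ge n/3\ge k^{1+c/\gamma}$. ∎
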